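\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem*{application}{Application}
\newtheorem*{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
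\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\dpr}{^{\prime\prime}}

\begin{document}

\title[Classification of mixing extensions]{Classification of mixing extensions of free Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to outer conjugacy, all mixing free Bogoljubov actions of all infinite amenable countable groups on almost periodic free Araki--Woods factors, free group factors included. This also classifies the inclusions of these factors in their crossed products by such faithful actions. The part of the representation that is disjoint from the regular representation is remembered exactly, with its multiplicities and its modular data, while the regular part is almost entirely forgotten. The main step is a rigidity theorem valid for every free Araki--Woods factor whose defining representation is not weakly mixing: in the presence of a singular part, every outer conjugacy is an inner perturbation of a state preserving conjugacy that is linear on that part. The proof combines malleable deformations with a transport argument in random matrix models.
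\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Shlyakhtenko's construction \cite{Sh96} turns an orthogonal representation $U : \R \curvearrowright H_\R$ into the \emph{free Araki--Woods} algebra $N = \Gamma(H_\R, U)\dpr$ with its \emph{free quasi-free} state $\varphi_U$. By functoriality, an orthogonal representation $\pi : G \curvearrowright H_\R$ commuting with $U$ yields a \emph{free Bogoljubov} action $\sigma^\pi : G \curvearrowright N$ and so an \emph{extension}
$$N \subset N \rtimes G = \Gamma(U, \pi)\dpr.$$
Houdayer--Trom \cite{HT18} determined when $\Gamma(U, \pi)\dpr$ is a factor and computed its type. Their strongest structural result concerns \emph{amenable} groups and faithful \emph{mixing} representations, for which they proved that $\Gamma(U, \pi)\dpr$ is strongly solid.

The purpose of this paper is to decide which of these extensions are isomorphic, in other words, to classify the actions $\sigma^\pi$ up to cocycle conjugacy. On the hyperfinite ${\rm II_1}$ factor, an amenable group has only one outer action up to cocycle conjugacy, by the theorems of Connes and Ocneanu \cite{Co75, Oc85}. Free Bogoljubov actions can be told apart through properties of their crossed products, such as fullness, strong solidity or $1$-bounded entropy \cite{HS09, Ho12, Ra12, Ha15, HT18}, but these properties are far from determining a mixing representation. The difficulty is that a cocycle perturbation may change the Koopman representation completely, and that spectral gap and property (T) arguments are not available for amenable groups.

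Throughout, $G$ is an infinite amenable countable group. A \emph{mixing pair} $\rho = (U, \pi)$ consists of commuting orthogonal representations $U : \R \curvearrowright H_\R$ and $\pi : G \curvearrowright H_\R$ on a nonzero separable real Hilbert space, with $U$ strongly continuous and $\pi$ mixing. We regard $\rho$ as a representation of $\R \times G$. There is a canonical decomposition
$$H_\R = H_\R^{\sing} \oplus H_\R^{\reg}, \qquad \rho = \rho^{\sing} \oplus \rho^{\reg},$$
where $\pi^{\reg}$ is contained in a multiple of the regular representation $\lambda_G$ and $\pi^{\sing}$ is \emph{singular}, that is, disjoint from $\lambda_G$. Every infinite countable group has nonzero singular mixing representations \cite{FT77}. An \emph{outer conjugacy} between actions $\alpha : G \curvearrowright N_1$ and $\beta : G \curvearrowright N_2$ is an isomorphism $\Theta : N_1 \to N_2$ such that $\Theta \alpha_g \Theta^{-1}$ and $\beta_g$ agree in $\Out(N_2)$ for every $g \in G$. It is not required to preserve any state.

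\subsection*{Rigidity of outer conjugacies}

Our first theorem describes the outer conjugacies as soon as there is a singular part.

\begin{letterthm}\label{thm-A}
For every $i \in \{1, 2\}$, let $\rho_i = (U_i, \pi_i)$ be any mixing pair on $H_{i, \R}$ and put $(N_i, \varphi_i) = (\Gamma(H_{i, \R}, U_i)\dpr, \varphi_{U_i})$. Assume that $U_1$ is not weakly mixing and that $H_{1, \R}^{\sing} \neq 0$. Let $\Theta : N_1 \to N_2$ be any outer conjugacy between $\sigma^{\pi_1}$ and $\sigma^{\pi_2}$.

Then there exists $v \in \cU(N_2)$ such that $\Theta_0 = \Ad(v) \circ \Theta$ satisfies the following assertions.
\begin{itemize}
\item [$(\rm i)$] $\varphi_2 \circ \Theta_0 = \varphi_1$ and $\Theta_0 \circ \sigma^{\pi_1}_g = \sigma^{\pi_2}_g \circ \Theta_0$ for every $g \in G$.
\item [$(\rm ii)$] The restriction of $\Theta_0$ to $\Gamma(H_{1, \R}^{\sing}, U_1^{\sing})\dpr$ is the second quantization of an orthogonal equivalence from $\rho_1^{\sing}$ onto $\rho_2^{\sing}$.
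\end{itemize}
In particular, when $\pi_1$ is singular, $\sigma^{\pi_1}$ and $\sigma^{\pi_2}$ are outer conjugate if and only if $\rho_1 \cong \rho_2$.
\end{letterthm}

Let us describe the proof. Popa's malleable deformation \cite{Po03} of $N_2$ moves the semicircular generators of $N_1$ to a nearby system. We choose the deformation so small that a large number $m$ of generators barely move. Translating by $g \in G$, we find that the two systems stay close at $g$, up to conjugation by a single unitary $z_g$. In a random matrix model, one unitary carries little information about $m$ generators, so that $z_g$ is almost free from them in a transport sense. Conjugating by almost free and almost orthogonal unitaries raises the linear dimension of an orbit along a F\o lner set, whereas singularity says that this dimension is small. Thus the unitaries $z_g$ cannot be almost orthogonal, and this makes the perturbation trivial.

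Playing singular bimodules against the size of microstate spaces goes back to Voiculescu \cite{Vo95} and Hayes \cite{Ha15}, and Gaussian concentration was brought to such questions in \cite{HJNS19}. We use Talagrand's transport inequality \cite{Ta96} together with a mutual information estimate, in the spirit of the generalization bounds of \cite{XR17}. The averaging of creation operators in Section \ref{section-outer} is modelled on the use of non-normal conditional expectations in \cite[Theorem 5.1]{KV16} and \cite[Section 5]{HT18}.

\subsection*{Classification}

Let $\rho = (U, \pi)$ be any mixing pair with $U$ almost periodic and write $U_t = A^{{\rm i}t}$. Denote by $\Lambda(\rho) < \R^*_+$ the subgroup generated by the eigenvalues of $A$. Then $U$ extends to the compact dual group of $\Lambda(\rho)$ and we denote by
$$\ker(\rho) < \widehat{\Lambda(\rho)} \times G$$
the kernel of the resulting representation. It is a finite group that embeds as a normal subgroup of $G$. For trivial $U$, it is just $\ker(\pi)$.

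\begin{letterthm}\label{thm-B}
Let $\rho_1 = (U_1, \pi_1)$ and $\rho_2 = (U_2, \pi_2)$ be any mixing pairs such that $U_1$ and $U_2$ are almost periodic. The following assertions are equivalent.
\begin{itemize}
\item [$(\rm i)$] $\sigma^{\pi_1}$ and $\sigma^{\pi_2}$ are outer conjugate.
\item [$(\rm ii)$] $\sigma^{\pi_1}$ and $\sigma^{\pi_2}$ are conjugate by an isomorphism that preserves the free quasi-free states.
\item [$(\rm iii)$] $\rho_1^{\sing} \cong \rho_2^{\sing}$, $\Lambda(\rho_1) = \Lambda(\rho_2)$, $\ker(\rho_1) = \ker(\rho_2)$, and the regular parts are both zero or both nonzero.
\end{itemize}
\end{letterthm}

Thus, the singular part keeps each eigenvalue of $U$ together with the representation of $G$ on its eigenspace, although the factor alone only remembers $\Lambda(\rho)$. To collapse the regular part, we use equivariant versions of Chakraborty's bimodule method \cite{Ch26} in the type ${\rm III}$ case and of the compression technique of Dykema--R\u adulescu \cite{DR00} in the tracial case. The latter case, and nothing else in the paper, relies on the isomorphism $\rL(\F_2) \cong \rL(\F_\infty)$ from \cite{OA26}.

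\begin{corollary}
For every $i \in \{1, 2\}$, let $G_i$ be any infinite amenable countable group and $(U_i, \pi_i)$ any mixing pair for $G_i$ with $U_i$ almost periodic and $\pi_i$ faithful. The two inclusions $\Gamma(H_{i, \R}, U_i)\dpr \subset \Gamma(U_i, \pi_i)\dpr$ are isomorphic if and only if there exists an isomorphism $\delta : G_1 \to G_2$ such that $(U_1, \pi_1)$ and $(U_2, \pi_2 \circ \delta)$ satisfy item $(\rm iii)$ of Theorem \ref{thm-B}.
\end{corollary}

\subsection*{Centralizers in outer automorphism groups}

Theorem \ref{thm-A} also computes explicit centralizers in $\Out(N)$, for instance when $N = \rL(\F_\infty)$.

\begin{application}
Let $\rho = (U, \pi)$ be any mixing pair such that $U$ is not weakly mixing and $\pi$ is singular. Put $N = \Gamma(H_\R, U)\dpr$. Then second quantization identifies the commutant of $\rho$ in $\mathcal O(H_\R)$ with the centralizer of $\sigma^\pi(G)$ in $\Out(N)$.
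\end{application}

We point out the limits of these results. Theorem \ref{thm-A} fails for $G = \F_2$ (see Remark \ref{rem-free}). We classify extensions as inclusions and not as abstract factors. We also do not treat weakly mixing $U$. That case contains the classification problem for mixing free Araki--Woods factors themselves (see \cite{HSV16}), since for $\pi_i = U_i|_\Z$ every isomorphism $N_1 \to N_2$ is an outer conjugacy. We do not solve this problem here.

{\hypersetup{linkcolor=black}
\tableofcontents}

\section{Preliminaries}

\subsection{Notation}

Inner products are linear in the first variable and $\|\cdot\|_2$ denotes the Hilbert--Schmidt norm. For a von Neumann algebra $M$, we regard the standard form $\rL^2(M)$ as an $M$-$M$-bimodule with conjugation $J$, and we denote by $\varphi^{1/2}$ the positive vector representing a normal state $\varphi$. The centralizer $M_\varphi$ consists of the elements commuting with $\varphi^{1/2}$. An automorphism and its canonical unitary implementation are denoted by the same letter. A faithful normal conditional expectation $M \to Q$ gives an inclusion $\rL^2(Q) \subset \rL^2(M)$. Two orthogonal representations are equivalent if and only if their complexifications are.

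\subsection{Free Araki--Woods factors}\label{subsection-faw}

We refer to \cite{Sh96} and \cite[Section 2]{HT18}. Let $H$ be the complexification of $H_\R$, with conjugation $I$. Write $U_t = A^{{\rm i}t}$ and $S = IA^{1/2}$. We say that $\xi \in H$ has \emph{bounded spectrum} if $\xi \in \mathbf 1_{[C^{-1}, C]}(A)H$ for some $C > 1$. Denote by $\ell(\xi)$ and $r(\xi)$ the left and right creation operators on the full Fock space $\cF(H)$ and by $\Omega$ the vacuum vector. Then $N = \Gamma(H_\R, U)\dpr$ and its commutant are respectively generated by
$$W(\xi) = \ell(\xi) + \ell(S\xi)^* \quad \text{and} \quad W_{\rm r}(\xi) = r(\xi) + r(S^*\xi)^*,$$
where $\xi$ has bounded spectrum. We identify $\rL^2(N) = \cF(H)$ and $\varphi_U^{1/2} = \Omega$. The modular group and the action $\sigma^\pi$ are implemented by $\cF(U_t)$ and $\cF(\pi_g)$. The $\ast$-algebra generated by the $W(\xi)$ is spanned by $1$ and the Wick words
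\begin{equation}\label{eq-wick}
\sum_{k = 0}^n \ell(\xi_1) \cdots \ell(\xi_k) \ell(S\xi_{k + 1})^* \cdots \ell(S\xi_n)^*, \qquad n \geq 1.
\end{equation}
If $H_\R \subset L_\R$ is a subrepresentation, then on $\cF(L)$ we have
\begin{equation}\label{eq-toeplitz}
\forall x \in N, \forall \eta, \eta' \in L \ominus H, \quad \ell(\eta')^* x \ell(\eta) = \varphi_U(x) \langle \eta, \eta' \rangle 1 \quad \text{and} \quad \ell(\eta)^* \rL^2(N) = 0.
\end{equation}

Assume that $\dim H_\R \geq 2$, so that $N$ is a full factor. We will use the following results.
\begin{itemize}
\item [(F1)] The centralizer $N_{\varphi_U}$ lies in the subalgebra generated by the almost periodic part of $U$. When this part has dimension at least $2$, $N_{\varphi_U}$ is a nonamenable ${\rm II_1}$ factor. When $U$ is almost periodic, the group generated by the eigenvalues of $A$ is an isomorphism invariant of $N$ \cite{Sh96}.
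\item [(F2)] If $\psi$ is a faithful normal state on $N$ with nonamenable centralizer, there exist $c > 0$ and a nonzero partial isometry $v \in N$ such that $v^*v \in N_\psi$, $vv^* \in N_{\varphi_U}$ and $v \psi^{1/2} = c \, \varphi_U^{1/2} v$ \cite[Theorem 5.1]{HSV16}.
\item [(F3)] If $T \in \mathcal O(H_\R)$ commutes with $U$ and $T \neq 1$, then $\Ad(\cF(T))$ is an outer automorphism of $N$ \cite[Lemma 3.2]{HT18}.
\end{itemize}
For a mixing pair, every nonzero $\pi$-invariant subspace is infinite dimensional. This applies in particular to the eigenspaces of $A$.

\subsection{Bimodules}\label{subsection-bimodules}

This subsection is only needed in Section \ref{section-classification}. Let $(P, \varphi)$ be any von Neumann algebra with a faithful normal state and a state preserving action of $G$. For every orthogonal representation $(V, \pi) : \R \times G \curvearrowright K_\R$, put
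$$\cE(K) = \rL^2(P) \otimes K \otimes \rL^2(P).$$
This $P$-$P$-bimodule carries the diagonal representation of $\R \times G$, where $\R$ acts on $\rL^2(P)$ by $\Delta_\varphi^{{\rm i}t}$, and the conjugation $\cJ(\zeta \otimes \eta \otimes \zeta') = J\zeta' \otimes I\eta \otimes J\zeta$.
\begin{itemize}
\item [(F4)] A bimodular unitary $T : \cE(K) \to \cE(K')$ that intertwines the conjugations and the representations of $\R$ induces a state preserving isomorphism $P \ast \Gamma(K_\R, V)\dpr \cong P \ast \Gamma(K'_\R, V')\dpr$ \cite[Lemma 3.2]{Ch26}. It is implemented by $\bigoplus_{n \geq 0} T^{\otimes_P n}$, so it is $G$-equivariant when $T$ is.
\item [(F5)] When $\varphi$ is a trace, Shlyakhtenko's $P$-valued semicircular system associates a tracial algebra $\Gamma(P, \cE)\dpr \supset P$ with any $P$-$P$-bimodule $\cE$ with a conjugation. The construction is functorial, takes direct sums to amalgamated free products over $P$ and satisfies $\Gamma(P, \rL^2(P) \otimes_B \cE_0 \otimes_B \rL^2(P))\dpr = P \ast_B \Gamma(B, \cE_0)\dpr$ for every von Neumann subalgebra $B \subset P$ (see \cite{Sh97} and \cite[Section 3]{KV16}).
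\end{itemize}

\section{Singular representations along F\o lner sets}\label{section-folner}

In this section, $F$ runs through a fixed right F\o lner sequence of $G$. For a positive trace class operator $T$ and $k \in \Z$, put
$$\Pi_k(T) = \mathbf 1_{(4^{-k - 1}, 4^{-k}]}(T) \quad \text{and} \quad \Pi_{\geq k}(T) = \mathbf 1_{[0, 4^{-k}]}(T).$$
Then
\begin{equation}\label{eq-rank}
4^{-k} \rk \Pi_k(T) \leq 4 \Tr(T \, \Pi_k(T)).
\end{equation}
Let $E$ be any unitary representation of $G$. For a positive trace class operator $\sigma$ on $E$ and a linear map $a : \C^m \to E$, put
$$\sigma^F = \frac{1}{|F|} \sum_{g \in F} g \sigma g^{-1} \quad \text{and} \quad a_F : \ell^2(F) \otimes \C^m \to E : \delta_g \otimes x \mapsto |F|^{-1/2} \, g a(x).$$
Observe that $a_F a_F^* = (aa^*)^F$ and $\|a_F\|_2 = \|a\|_2$. A vector is viewed as a map with $m = 1$.

The first lemma says that the orbit of a singular vector along $F$ essentially lies in a space of dimension $o(|F|)$.

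\begin{lem}\label{lem-singular}
Let $\xi : \C^m \to H$ be any linear map into a singular representation. For every $\varepsilon > 0$, we have
$$\lim_F \sum_{k \, : \, 4^k \geq \varepsilon |F|} 4^{-k} \rk \Pi_k(\xi_F^* \xi_F) = 0.$$
\end{lem}

\begin{proof}
Denote by $q$ the spectral projection of $\xi_F \xi_F^*$ corresponding to $[0, (\varepsilon |F|)^{-1}]$. By \eqref{eq-rank}, it suffices to prove that $|F|^{-1} \sum_{g \in F} \|q g \zeta\|^2 \to 0$ for every column $\zeta$ of $\xi$.

The closure of $\{(f, \sum_h f(h) h\zeta) \mid f \in \C[G]\}$ is an invariant subspace of $\ell^2(G) \oplus H$. Since $H$ and $\ell^2(G)$ are disjoint, it is invariant under the projection onto $H$, and so it contains $(0, \zeta)$. Given $\eta > 0$, we may then choose $f \in \C[G]$ with $\|f\|_{\ell^2} \leq \eta$ and $\|\zeta - \sum_h f(h) h\zeta\| \leq \eta$. By definition of $q$, we have $\|\sum_{x \in F} c(x) \, q x \zeta\| \leq \varepsilon^{-1/2} \|c\|$ for every $c \in \ell^2(F)$. Hence $\|q g \zeta\| \leq \eta + \varepsilon^{-1/2} \eta$ whenever $g \operatorname{supp}(f) \subset F$. The proportion of such $g \in F$ tends to $1$.
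\end{proof}

The second lemma says that tensoring with a mixing representation multiplies this dimension by an unbounded factor. Since the eigenvalues of $\xi_F^* \xi_F$ may be spread over many orders of magnitude, the comparison has to be made one level at a time.

\begin{lem}\label{lem-expansion}
Let $\xi : \C^m \to H$ be any linear map into a singular representation. Let $a : \C^m \to E$ be any linear map into any representation and $\sigma \geq aa^*$ any trace class operator on $E$. Let $b$ be any unit vector in a mixing representation. For every integer $r \geq 0$, we have
$$\lim_F \sum_{k \in \Z} \left\| (\Pi_{\geq k - r}(\sigma^F) \otimes 1) \, (a \otimes b)_F \, \Pi_k(\xi_F^* \xi_F) \right\|_2^2 = 0.$$
\end{lem}

\begin{proof}
We may assume that $\|\xi\|_2 \leq 1$ and $\Tr(\sigma) \leq 1$. Put $Q_k = \Pi_k(\xi_F^* \xi_F)$ and $w_k = 4^{-k} \rk Q_k$, so that $\sum_k w_k \leq 4$. We view operators on $\ell^2(F) \otimes \C^m$ as block matrices indexed by $F$. For every projection $p$ on $E$, the operator $(a \otimes b)_F^* (p \otimes 1) (a \otimes b)_F$ is the Schur product of $a_F^* p a_F$ with the positive matrix $[\langle hb, gb \rangle]_{g, h}$, whose diagonal entries equal $1$. Its norm is therefore at most $\|p \sigma^F p\|$, which gives
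\begin{equation}\label{eq-trivial}
\left\| (\Pi_{\geq l}(\sigma^F) \otimes 1) (a \otimes b)_F Q_k \right\|_2^2 \leq 4^{k - l} w_k.
\end{equation}

Fix an integer $s \geq 1$ and $\eta, \varepsilon > 0$. Put $p_k = \Pi_{\geq k - r}(\sigma^F) - \Pi_{\geq k + s}(\sigma^F)$ and $B_k = a_F^* p_k a_F$. By \eqref{eq-trivial} and Lemma \ref{lem-singular}, the sum in the statement is at most
$$4^{1 - s} + o(1) + \sum_{k \, : \, 4^k < \varepsilon |F|} \; \sum_{g, h \in F} \langle hb, gb \rangle \Tr(B_k(g, h) Q_k(h, g)).$$
Consider the finite symmetric set $D = \{g \in G \mid |\langle gb, b \rangle| > \eta\}$. We have $\|B_k\|_2^2 \leq 4^{r - k} \Tr(\sigma^F p_k)$ and $\sum_k \Tr(\sigma^F p_k) \leq r + s$. By the Cauchy--Schwarz inequality, the pairs with $g^{-1}h \notin D$ contribute at most
$$\eta \sum_k \|B_k\|_2 \|Q_k\|_2 \leq \eta \, 2^r \sum_k \left( w_k \Tr(\sigma^F p_k) \right)^{1/2} \leq \eta \, 2^{r + 1} (r + s)^{1/2}.$$
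Next, $\|B_k(g, h)\| \leq |F|^{-1}$, and the trace norm of $Q_k(h, g)$ is at most $\frac12 (\Tr Q_k(g, g) + \Tr Q_k(h, h))$ because $Q_k \geq 0$. So the pairs with $g^{-1}h \in D$ contribute at most
$$\frac{|D|}{|F|} \sum_{k \, : \, 4^k < \varepsilon |F|} \rk Q_k \leq 4 \varepsilon |D|.$$
We conclude by choosing first $s$ large, then $\eta$ small and finally $\varepsilon$ small.
\end{proof}

\section{Rigidity of conjugacies}

We first deal with conjugacies. No assumption on the representations of $\R$ is needed here.

\begin{thm}\label{thm-conjugacy}
Let $(U_1, \pi_1)$ and $(U_2, \pi_2)$ be any mixing pairs on $H_\R$ and $K_\R$ respectively. Any state preserving conjugacy between $\sigma^{\pi_1}$ and $\sigma^{\pi_2}$ restricts to the second quantization of an $(\R \times G)$-equivariant orthogonal transformation from $H_\R^{\sing}$ onto $K_\R^{\sing}$.
\end{thm}

\begin{proof}
Use the conjugacy to identify the two algebras and their standard forms, so that $\cF(H) = \cF(K)$ with the same $\Omega$, the same $J$ and the same representation of $\R \times G$. We show that $H^{\sing} \subset K$. This gives $H^{\sing} \subset K^{\sing}$, hence $H^{\sing} = K^{\sing}$ by symmetry. Since $\Omega$ is separating, the two meanings of $W(\xi)$ then agree for $\xi$ in this space, which is the desired conclusion.

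Fix $C > 1$. Denote by $H_0 \subset H^{\sing}$ and $E \subset K$ the spectral subspaces of the modular operator corresponding to $[C^{-1}, C]$. Put $E' = \cF(K) \ominus \C\Omega$ and denote by $\kappa : H_0 \to E \otimes E'$ the orthogonal projection. Then $\kappa$ is $G$-equivariant and $E, E'$ are mixing. It suffices to show that $\kappa = 0$.

\begin{claim}\label{claim-hs}
There exists $C' > 0$ such that $\|(e \otimes e') \kappa\|_2^2 \leq C' (\rk e + \rk e')$ for all finite rank projections $e$ on $E$ and $e'$ on $E'$.
\end{claim}

Indeed, denote by $\ell$ the left creation operators of $\cF(K)$ and by $r$ the right creation operators of $\cF(H)$. For $a \in E$, $b \in E'$ and $\xi \in H_0$, we have $a \otimes b = W(a) b - \ell(Sa)^* b$ and $W(a)^* \xi = W(a)^* W_{\rm r}(\xi) \Omega = W_{\rm r}(\xi) Sa$. Therefore
$$\langle a \otimes b, \xi \rangle = \langle b, r(\xi) Sa \rangle + \langle r(S^*\xi) b, Sa \rangle - \langle b, \ell(Sa) \xi \rangle.$$
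Let $a$, $b$, $\xi$ run through orthonormal bases of $eE$, $e'E'$, $H_0$. The maps $\zeta \otimes \xi \mapsto r(\xi)\zeta$ and $a \otimes \zeta \mapsto \ell(a)\zeta$ are isometric, and $S$, $S^*$ have norm at most $C^{1/2}$ on $E$ and on $H_0$. By Bessel's inequality, the squared moduli of the first term sum to at most $C \rk e'$, and so do those of the third term. Those of the second term sum to at most $C^2 \rk e$. The claim follows.

Let $\xi \in H_0$ be any unit vector and put $\zeta = \kappa \xi$. Denote by $\sigma$ and $\sigma'$ the partial traces of $\zeta \zeta^*$, acting on $E$ and $E'$ respectively. Fix an integer $s \geq 0$ and put
$$Q_k = \Pi_k(\xi_F^* \xi_F), \quad e_k = 1 - \Pi_{\geq k - s}(\sigma^F), \quad e'_k = 1 - \Pi_{\geq k - s}((\sigma')^F).$$
Since $\zeta_F = \kappa \xi_F$, we have $\|\zeta\|^2 = \sum_k \|\zeta_F Q_k\|_2^2$. Write $\zeta = \sum_j a_j \otimes b_j$ with $(b_j)_j$ orthonormal, so that $\sigma = \sum_j a_j a_j^*$. Lemma \ref{lem-expansion} applies to each term $a_j \otimes b_j$. Since $\sum_k \|((1 - e_k) \otimes 1) \chi_F Q_k\|_2^2 \leq \|\chi\|^2$ for every $\chi \in E \otimes E'$, we obtain
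$$\lim_F \sum_k \|((1 - e_k) \otimes 1) \zeta_F Q_k\|_2^2 = 0.$$
The same holds with $1 \otimes (1 - e_k')$. By \eqref{eq-rank}, we have $\sum_k 4^{-k} \rk e_k \leq 4^{1 - s}$ and likewise for $e_k'$. Since $\|\xi_F Q_k\|^2 \leq 4^{-k}$, Claim \ref{claim-hs} gives
$$\sum_k \|(e_k \otimes e_k') \kappa \, \xi_F Q_k\|_2^2 \leq 2 C' 4^{1 - s}.$$
Thus $\|\zeta\|^2 \leq 2 C' 4^{1 - s}$ for every $s$, and $\zeta = 0$.
\end{proof}

\section{A decoupling inequality}\label{section-decoupling}

We fix the following notation. Let $V : \R \curvearrowright L_\R$ be any orthogonal representation, write $V_t = A^{{\rm i}t}$ and put $(P, \phi) = (\Gamma(L_\R, V)\dpr, \varphi_V)$. Let $F$ be any finite set. For every $g \in F$, let $z_g \in \cU(P_\phi)$ and let $\xi_g : \C^m \to L$ be a linear map with $\xi_g^* \xi_g = \frac1m 1$. We assume that one of the following conditions holds.
\begin{itemize}
\item [(a)] There exists $\lambda > 0$ such that the columns of all the $\xi_g$ lie in $\ker(A - \lambda)$, and in $L_\R$ if $\lambda = 1$.
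\item [(b)] The columns of all the $\xi_g$ are orthogonal to all the eigenvectors of $A$.
\end{itemize}
The letter $C$ denotes constants that depend at most on $\lambda$. Choose vectors $b_g$ in an auxiliary Hilbert space such that $\langle b_g, b_h \rangle = |\phi(z_g z_h^*)|^2$. Define operators $\Xi$ and $\Xi^b$ on $\ell^2(F) \otimes \C^m$ by
$$\Xi(\delta_g \otimes x) = |F|^{-1/2} \xi_g(x) \quad \text{and} \quad \Xi^b(\delta_g \otimes x) = |F|^{-1/2} \xi_g(x) \otimes b_g.$$
Put $\Sigma = \Xi \Xi^*$ and denote by $L_0 \subset L$ its range. Then $\Tr(\Sigma) = 1$ and $\Sigma \leq \frac1m 1$. Put
$$p_k = \Pi_k(\Sigma), \quad p_{\geq k} = \sum_{l \geq k} p_l, \quad \delta_k = \Tr(\Sigma p_k), \quad \varepsilon_k = \|(p_{\geq k} \otimes 1) \, \Xi^b \, \Pi_k(\Xi^* \Xi)\|_2^2.$$
Sums over $k$ or $l$ run over the finitely many \emph{levels} for which $p_k \neq 0$.

\begin{thm}\label{thm-decoupling}
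Let $Q \subset P$ be any von Neumann subalgebra that is globally invariant under $\sigma^\phi$, contains the unitaries $z_g$ and satisfies $L_0 \subset \rL^2(Q)$. Let $\vartheta$ be any $\phi$-preserving automorphism of $Q$. For every $R \geq 4$, we have
$$\Bigl| \frac{1}{|F|} \sum_{g \in F} \langle z_g^* \xi_g z_g, \vartheta \xi_g \rangle \Bigr| \leq C \Bigl( \frac{R}{m} \Bigr)^{1/4} + \frac{8}{\sqrt R} + 4 \Bigl( \sum_k \varepsilon_k \Bigr)^{1/2},$$
where the inner product is the Hilbert--Schmidt one for maps $\C^m \to \rL^2(Q)$.
\end{thm}

The point is that $C$ depends neither on $F$ nor on the number of levels. To achieve this, we observe the unitaries $z_g$ only through noisy samples, and we use a different number of samples at each level.

Put $n_l = \lceil R 4^l / m \rceil$ and $n = \max_l n_l$. Every level satisfies $4^{l + 1} > m$, so that
\begin{equation}\label{eq-samples}
R 4^l \leq m n_l \leq 2 R 4^l.
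\end{equation}
Let $g_1, \dots, g_n$ be independent uniformly distributed elements of $F$. Let $(\widehat P, \phi)$ be the free product of $(P, \phi)$ with the tracial algebra generated by free circular elements $c_1, \dots, c_n$ of variance $1$. Put
$$\xi_i = \xi_{g_i}, \qquad a_i = z_{g_i} + c_i, \qquad T_i : \rL^2(\widehat P) \to \rL^2(\widehat P) : \zeta \mapsto a_i^* \zeta a_i.$$
Then $a_i \in \widehat P_\phi$, $\|T_i\| \leq 9$, $\phi(a_i a_i^*) = 2$ and $\phi(a_i a_j^*) = \phi(z_{g_i} z_{g_j}^*)$ for $i \neq j$.

By a \emph{random operator}, we mean a linear map from $L_0$ or $\C^m$ into $\rL^2(\widehat P)$ that depends on $(g_1, \dots, g_n)$. For random operators we write $\langle Y, Y' \rangle = \EE \Tr(Y'^* Y)$ and $\|Y\|_{\EE}^2 = \langle Y, Y \rangle$. The symmetric group $\mathfrak S_n$ acts isometrically on them by permuting the pairs $(g_i, c_i)$. Denote by $X : L_0 \to \rL^2(\widehat P)$ the inclusion.

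\begin{prop}\label{prop-transport}
There exists a random operator $X' : L_0 \to \rL^2(\widehat P)$ with the following properties.
\begin{itemize}
\item [$(\rm i)$] For every level $l$, $X' p_l$ is $\mathfrak S_{n_l}$-invariant and $\|X' p_l\|_{\EE}^2 \leq \rk p_l$.
\item [$(\rm ii)$] $\|X' \xi_1\|_{\EE} \leq 1$ and $\|(X - X') \xi_1\|_{\EE}^2 \leq C (R/m)^{1/2}$.
\item [$(\rm iii)$] For every level $k$ and every $l \geq k$, we have
$$\Bigl\| \frac{1}{n_k} \sum_{i = 1}^{n_k} T_i X' p_{\geq l} \, \xi_i \xi_i^* p_k \Bigr\|_{\EE}^2 \leq 4^{-k} \Bigl( \varepsilon_k + \frac{4 \delta_k}{R} \Bigr).$$
\end{itemize}
\end{prop}

\begin{proof}
We start with the computation behind $(\rm iii)$. Put $\eta_i = p_{\geq l} \, \xi_i \xi_i^* p_k$. We have $\EE \|\eta_i\|_2^2 \leq \delta_k/m$. Since $\EE(\eta_i \otimes b_{g_i}) = (p_{\geq l} \otimes 1) \, \Xi^b \, \Pi_k(\Xi^*\Xi) \, \Xi^*$, we also have $\|\EE(\eta_i \otimes b_{g_i})\|_2^2 \leq 4^{-k} \varepsilon_k$. Separating the terms $i \neq j$ from the terms $i = j$ and using \eqref{eq-samples}, we obtain
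\begin{equation}\label{eq-free}
\frac{1}{n_k^2} \sum_{i, j \leq n_k} \EE \left( |\phi(a_i a_j^*)|^2 \Tr(\eta_j^* \eta_i) \right) \leq 4^{-k} \varepsilon_k + \frac{4 \delta_k}{m n_k} \leq 4^{-k} \Bigl( \varepsilon_k + \frac{4 \delta_k}{R} \Bigr).
\end{equation}

Assume that (b) holds. By (F1), we have $T_i \zeta = a_i^* \Omega \otimes \zeta \otimes a_i \Omega$ for every $\zeta \in L_0$. So for $X' = X$, the left hand sides of $(\rm iii)$ and \eqref{eq-free} coincide and we are done. From now on we assume that (a) holds. By (F1), we may moreover assume that $V$ is almost periodic.

\smallskip
\emph{Step 1: a matrix model.} Let $\Lambda$ be the group generated by the eigenvalues of $A$ and let $(e_{s, s'})$ be the matrix units of $\B(\ell^2(\Lambda))$. Denote by $\mathcal M$ the centralizer of the weight $\phi \otimes \Tr(h \, \cdot \,)$ on $\widehat P \ovt \B(\ell^2(\Lambda))$, where $h = \sum_s s^{-1} e_{s, s}$. From each pair of eigenvalues $\{\mu, \mu^{-1}\}$ select one, say $\mu$, in such a way that $\lambda$ is selected. Choose an orthonormal basis of $\ker(A - \mu)$, real if $\mu = 1$ and containing a basis of each $p_l L_0$ if $\mu = \lambda$. Then $\mathcal M$ is generated by $\ell^\infty(\Lambda)$ and the elements
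$$W(\zeta) \otimes e_{\mu s, s} \quad \text{and} \quad c_i \otimes e_{s, s} \qquad (s \in \Lambda),$$
where $\zeta$ runs through these bases. These elements are free over $\ell^\infty(\Lambda)$ and they are circular, except that $W(\zeta) \otimes e_{s, s}$ is semicircular when $\mu = 1$ (see \cite{Sh96, Sh97}).

For a large integer $d$, replace $e_{s, s}$ by the identity of $\C^{\lfloor d/s \rfloor}$ and replace these generators by independent Gaussian matrices between the corresponding spaces. Their entries have variance equal to the inverse of the number of rows, and we take GUE matrices in the semicircular case. By \cite{Sh96b} and Gaussian concentration, the functional $\frac1d \Tr$ of any word in these matrices converges in probability to the trace of that word in $\mathcal M$. The operator norms of the matrices have exponential tails, uniformly in $d$.

Put $e = e_{1, 1} \vee e_{\lambda, \lambda}$. We obtain a trace preserving embedding of $\ell^\infty(F^n) \otimes e \mathcal M e$ into the tracial ultraproduct over $d$ of the algebras of random matrices. Here $g_1, \dots, g_n$ are part of the underlying probability space and are independent of the Gaussian matrices. Note that $e_{\lambda, \lambda} \rL^2(\mathcal M) e_{1, 1}$ is the $\lambda$-eigenspace of $\Delta_\phi$ in $\rL^2(\widehat P)$, on which $a \in \widehat P_\phi$ acts by $a \otimes e_{\lambda, \lambda}$ on the left and by $a \otimes e_{1, 1}$ on the right.

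Put $d' = \lfloor d/\lambda \rfloor$ and endow $\M_{d', d}(\C)$ with the inner product $\frac1d \Tr(y^* x)$. The inclusion $X$ is represented by a Gaussian linear map $X_d : L_0 \to \M_{d', d}(\C)$. Put $\kappa = 2dd'$ if $\lambda \neq 1$ and $\kappa = d^2$ if $\lambda = 1$. Then the variables $\gamma_l = \sqrt{\kappa} \, X_d p_l$ are independent standard Gaussian vectors in Euclidean spaces. (When $\lambda = 1$, these are the spaces of maps sending real vectors to self-adjoint matrices.) Denote by $\gamma$ the collection of all the Gaussian matrices except those representing the $c_i$. Lift each $z_g \otimes e$ to a block diagonal contraction that is a function of $\gamma$. Adding the matrices that represent $c_i \otimes e$, we obtain a lift of $a_i \otimes e$, with blocks $a_{i, d} \in \M_d(\C)$ and $a'_{i, d} \in \M_{d'}(\C)$. The two blocks coincide when $\lambda = 1$. Put
$$O_i = (g_i, a_{i, d}, a'_{i, d}) \quad \text{and} \quad O_{\leq j} = (O_1, \dots, O_j).$$

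\smallskip
\emph{Step 2: the information estimate.} Denote by $\rI(\, \cdot \, ; \, \cdot \mid \cdot \,)$ the conditional mutual information. Write $\gamma_{< l} = (\gamma_k)_{k < l}$ and put $\rI_l = \rI(\gamma_l ; O_{\leq n_l} \mid \gamma_{< l})$. We claim that
\begin{equation}\label{eq-information}
\sum_l \frac{\rI_l}{n_l} \leq \rI(\gamma ; O_1) \leq C \kappa.
\end{equation}
Given $\gamma$ and $g_1$, the matrix $a_{1, d}$ is a Gaussian matrix translated by a contraction $z$. Its relative entropy with respect to the centered Gaussian law is $d \Tr(z^*z) \leq d^2$, and similarly for $a'_{1, d}$. This proves the second inequality.

For the first one, put $f(j, l) = \frac1j \rI(\gamma ; O_{\leq j} \mid \gamma_{< l})$. Given $\gamma$, the variables $O_i$ are independent and identically distributed. Hence
$$\rI(\gamma ; O_{j + 1} \mid O_{\leq j}, \gamma_{< l}) = \rI(\gamma ; O_1 \mid \gamma_{< l}) - \rI(O_{j + 1} ; O_{\leq j} \mid \gamma_{< l}),$$
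which is nonincreasing in $j$ by exchangeability. So $f(j, l)$ is nonincreasing in $j$. Denoting by $l'$ the level following $l$, the chain rule gives
$$\frac{\rI_l}{n_l} = f(n_l, l) - f(n_l, l') \leq f(n_l, l) - f(n_{l'}, l'),$$
and $\rI_l/n_l \leq f(n_l, l)$ for the last level. The sum telescopes and \eqref{eq-information} follows.

\smallskip
\emph{Step 3: transport.} Since $\gamma_l$ is independent of $\gamma_{< l}$, the number $\rI_l$ is the expected relative entropy of the conditional law of $\gamma_l$ given $(\gamma_{< l}, O_{\leq n_l})$ with respect to the standard Gaussian law. Let $\gamma'_l$ be the image of $\gamma_l$ under the increasing triangular map that transports this conditional law to the standard Gaussian law. Then $\gamma_l'$ is a standard Gaussian vector that is independent of $(\gamma_{< l}, O_{\leq n_l})$. It is a measurable function of $(\gamma_{< l}, \gamma_l, O_{\leq n_l})$ and it is symmetric in $O_1, \dots, O_{n_l}$. Talagrand's inequality, which is proved in \cite{Ta96} for precisely this coupling, states that
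$$\EE \|\gamma_l - \gamma_l'\|_2^2 \leq 2 \, \rI_l.$$
Define $X_d'$ by $\sqrt \kappa \, X_d' p_l = \gamma_l'$. For $k < l$, the variables $\gamma'_k$ and $O_{\leq n_k}$ are functions of $(\gamma_{< l}, O_{\leq n_l})$. It follows that $X_d'$ has the same law as $X_d$ and that
\begin{equation}\label{eq-independent}
X_d' p_{\geq k} \text{ is independent of } O_{\leq n_k} \text{ for every level } k.
\end{equation}

\smallskip
\emph{Step 4: the estimates.} We now use $\langle \, \cdot \, , \, \cdot \, \rangle$ and $\|\cdot\|_{\EE}$ for random maps into $\M_{d', d}(\C)$. The analogue of $(\rm i)$ for $X_d'$ is clear. By \eqref{eq-independent}, $X_d'$ is independent of $g_1$, so that $\|X_d' \xi_1\|_{\EE} = \|X_d \xi_1\|_{\EE} = 1$. Put $\Sigma_l = n_l^{-1} \sum_{i \leq n_l} \xi_i \xi_i^*$. Using the $\mathfrak S_{n_l}$-invariance of $X_d' p_l$, we get
$$\|(X_d - X_d') \xi_1\|_{\EE}^2 = 2 \Re \langle (X_d - X_d') \xi_1, X_d \xi_1 \rangle = 2 \Re \sum_l \langle (X_d - X_d') p_l, X_d \Sigma_l p_l \rangle.$$
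Since $X_d$ is independent of the $g_i$, we have
$$\|X_d \Sigma_l p_l\|_{\EE}^2 = \EE \|\Sigma_l p_l\|_2^2 \leq \|\Sigma p_l\|_2^2 + \frac{\delta_l}{m n_l} \leq 2 \cdot 4^{-l} \delta_l \leq \frac{4R}{m} \cdot \frac{\delta_l}{n_l}.$$
Since $\sum_l \delta_l = 1$, the Cauchy--Schwarz inequality and \eqref{eq-information} give
$$\|(X_d - X_d') \xi_1\|_{\EE}^2 \leq 2 \sum_l \Bigl( \frac{2 \, \rI_l}{\kappa} \cdot \frac{4R \, \delta_l}{m n_l} \Bigr)^{1/2} \leq C \Bigl( \frac Rm \Bigr)^{1/2}.$$
Finally, let $i, j \leq n_k$ and $\zeta, \zeta' \in p_{\geq k} L_0$. By \eqref{eq-independent}, the conditional expectation given $O_{\leq n_k}$ of the inner product of $a_{i, d}'^* X_d'(\zeta) a_{i, d}$ with $a_{j, d}'^* X_d'(\zeta') a_{j, d}$ equals
$$\tr(a'_{j, d} a_{i, d}'^*) \tr(a_{i, d} a_{j, d}^*) \langle \zeta, \zeta' \rangle,$$
where $\tr$ denotes normalized traces. As $d \to \infty$, the product of traces converges in mean to $|\phi(a_i a_j^*)|^2$. So the matrix analogue of the left hand side of $(\rm iii)$ converges to the left hand side of \eqref{eq-free}.

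Since $X'_d$ has the same law as $X_d$, each sequence $(X'_d(\zeta))_d$ defines an element of the ultraproduct. Let $X'(\zeta)$ be its conditional expectation onto $\ell^\infty(F^n) \otimes e \mathcal M e$. This expectation is contractive on $\rL^2$, bimodular and $\mathfrak S_n$-equivariant. Therefore $X'$ satisfies $(\rm i)$, $(\rm ii)$ and $(\rm iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decoupling}]
Let $\widehat Q \subset \widehat P$ be generated by $Q$ and the $c_i$. Composing with the projection onto $\rL^2(\widehat Q)$ preserves the conclusions of Proposition \ref{prop-transport}. So we may assume that $X'$ takes values in $\rL^2(\widehat Q)$.

Extend $\vartheta$ to $\widehat Q$ by $\vartheta(c_i) = c_i^*$. Apply Proposition \ref{prop-transport} a second time, to the unitaries $\vartheta^{-1}(z_g^*)$. Since $\phi$ is tracial on $P_\phi$, the numbers $\varepsilon_k$ are unchanged. Project onto $\rL^2(\widehat Q)$ and compose with $\vartheta$, which sends $\vartheta^{-1}(z_{g_i}^*) + c_i$ to $a_i^*$. We obtain a random operator $Y'$ satisfying $(\rm i)$--$(\rm iii)$ with $Y = \vartheta X$ in place of $X$ and $T_i^*$ in place of $T_i$.

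By freeness, $\rE_Q(a_1^* x a_1) = z_{g_1}^* x z_{g_1} + \phi(x) 1$ for every $x \in Q$. As $L_0 \perp \Omega$, the quantity to be estimated is $|\langle T_1 X \xi_1, Y \xi_1 \rangle|$. By $(\rm ii)$, replacing $X, Y$ by $X', Y'$ changes it by at most $C (R/m)^{1/4}$. Write
$$\langle T_1 X' \xi_1, Y' \xi_1 \rangle = \sum_k \langle T_1 X' p_{\geq k} \xi_1, Y' p_k \xi_1 \rangle + \sum_k \langle X' p_k \xi_1, T_1^* Y' p_{\geq k + 1} \xi_1 \rangle.$$
Since $X' p_{\geq k}$ and $Y' p_k$ are $\mathfrak S_{n_k}$-invariant, the $k$-th term of the first sum equals
$$\Bigl\langle \frac{1}{n_k} \sum_{i \leq n_k} T_i X' p_{\geq k} \, \xi_i \xi_i^* p_k, \, Y' p_k \Bigr\rangle.$$
By $(\rm i)$, $(\rm iii)$ and \eqref{eq-rank}, its modulus is at most $2 \delta_k^{1/2} (\varepsilon_k + 4 \delta_k/R)^{1/2}$. So the first sum has modulus at most $2 (\sum_k \varepsilon_k + 4/R)^{1/2}$. Exchanging the roles of $X'$ and $Y'$ gives the same bound for the second sum.
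\end{proof}

\section{Rigidity of outer conjugacies}\label{section-outer}

We keep the assumptions of Theorem \ref{thm-A} and we use $\Theta$ to identify $N = N_1 = N_2$. Put
$$(H, \varphi, \alpha) = (H_1, \varphi_1, \sigma^{\pi_1}) \quad \text{and} \quad (K, \psi, \beta) = (H_2, \varphi_2, \sigma^{\pi_2}).$$
Choose $w_g \in \cU(N)$ such that $\alpha_g = \Ad(w_g) \circ \beta_g$. Since $N$ is a factor, $g \mapsto w_g \beta_g$ is a projective unitary representation on $\rL^2(N)$.

Put $\widetilde N = \Gamma(K_\R \oplus K_\R, U_2 \oplus U_2)\dpr$, with free quasi-free state $\widetilde \psi$ and free Bogoljubov action $\widetilde \beta$. We identify $K = K \oplus 0$, so that $N \subset \widetilde N$. The rotation of angle $t$ on $K_\R \oplus K_\R$ defines $\theta_t \in \Aut(\widetilde N, \widetilde \psi)$, which commutes with $\widetilde \beta$.

\subsection{Averaging the creation operators}

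\begin{lem}\label{lem-dilation}
Let $M \subset \B(\cF(L))$ be any free Araki--Woods algebra with a free Bogoljubov action $\sigma^\pi$. Let $(u_g)_g$ be any projective unitary representation of $G$ on $\cF(L)$ that implements $\sigma^\pi$. Then there exist a (possibly non-normal) representation of $\B(\cF(L))$ on a Hilbert space $\cK$, unitaries $\widehat u_g$ on $\cK$ and an isometry $\iota : \cF(L) \to \cK$ such that for all $x \in M$, $g \in G$ and $\eta \in L$,
$$x \iota = \iota x, \qquad \widehat u_g \iota = \iota u_g, \qquad \widehat u_g \ell(\eta) \widehat u_g^* = \ell(\pi_g \eta).$$
Moreover, $\|T \iota \zeta\| \leq \sup_g \|T \cF(\pi_g) u_g^* \zeta\|$ for all $T \in \B(\cF(L))$ and $\zeta \in \cF(L)$.
\end{lem}

\begin{proof}
The unitaries $y_g = \cF(\pi_g) u_g^*$ commute with $M$. Let $\Phi(T)$ be the average of $y_g^* T y_g$ with respect to a left invariant mean on $G$. Then $\Phi$ is a unital completely positive map on $\B(\cF(L))$, it is the identity on $M$, and $u_g \Phi(T) u_g^* = \Phi(\cF(\pi_g) T \cF(\pi_g)^*)$. Let $(\cK, \iota)$ be its Stinespring dilation and put $\widehat u_g (T \iota \zeta) = \cF(\pi_g) T \cF(\pi_g)^* \, \iota u_g \zeta$.
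\end{proof}

\begin{lem}\label{lem-dichotomy}
At least one of the following assertions is true.
\begin{itemize}
\item $w_g \beta_g \to 0$ weakly on $\rL^2(N)$ as $g \to \infty$.
\item There exists $v \in \cU(N)$ such that $\psi \circ \Ad(v) = \varphi$ and $\Ad(v) \circ \alpha_g = \beta_g \circ \Ad(v)$ for every $g \in G$.
\end{itemize}
\end{lem}

\begin{proof}
Put $u_g \zeta = \beta_g(\zeta) w_g^*$. Then $u_g$ implements $\beta_g$ and $J u_g J = w_g \beta_g$ implements $\alpha_g$. Let $\mathcal L$ be the closed linear span of all weak limits of sequences $u_{g_n} \zeta$, where $\zeta \in \rL^2(N)$ and $g_n \to \infty$. It is invariant under every $u_g$. Assume that the first assertion fails, so that $\mathcal L \neq 0$.

Apply Lemma \ref{lem-dilation} to $\cF(K)$ and $(u_g)_g$. Since $\eta \otimes \chi \mapsto \ell(\eta) \chi$ is isometric on $K \otimes \cK$, we have $\|\ell(\eta_n)^* \chi\| \to 0$ for every $\chi \in \cK$ whenever $\eta_n \to 0$ weakly. As $\pi_2$ is mixing, we get
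$$\|\ell(\eta)^* \iota u_g \zeta\| = \|\ell(\pi_2(g)^{-1} \eta)^* \iota \zeta\| \to 0.$$
Thus $\ell(\eta)^* \iota \mathcal L = 0$ for every $\eta \in K$. By \eqref{eq-wick}, it follows that
\begin{equation}\label{eq-vacuum}
\forall x \in N, \forall \zeta, \zeta' \in \mathcal L, \quad \langle x \zeta, \zeta' \rangle = \psi(x) \langle \zeta, \zeta' \rangle.
\end{equation}
The same argument for $\cF(H)$ and $(J u_g J)_g$ shows that the unit vectors of $J \mathcal L$ implement $\varphi$. Let $\zeta \in \mathcal L$ be any unit vector. Its polar decomposition then reads $\zeta = \psi^{1/2} v = v \varphi^{1/2}$ with $v \in \cU(N)$. Since $\zeta$ is cyclic, \eqref{eq-vacuum} implies that $\mathcal L = \C \zeta$. Therefore $\beta_g(v) w_g^* \in \T v$ for every $g \in G$, which is the second assertion.
\end{proof}

\begin{lem}\label{lem-mixing}
Assume that $w_g \beta_g \to 0$ weakly and let $0 < t < \pi/2$. Then the formula $Z_g \zeta = w_g \widetilde \beta_g(\zeta) \theta_t(w_g)^*$ defines a mixing unitary representation of $G$ on $\rL^2(\widetilde N)$.
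\end{lem}

\begin{proof}
The scalar $2$-cocycle of $(w_g)_g$ cancels, so $Z$ is a representation. Apply Lemma \ref{lem-dilation} to $\cF(K \oplus K)$ and $u_g \zeta = \widetilde \beta_g(\zeta) w_g^*$. Observe that $\widetilde \beta_g u_g^* \zeta = \zeta w_g$ and $J Z_g J = \theta_t(w_g) u_g$.

Put $K_t = \theta_t(K) \subset K \oplus K$. Denote by $q_k$ the projection of $\cK$ onto the closed linear span of the ranges of the operators $\ell(\eta_1) \cdots \ell(\eta_k)$ with $\eta_i \in K_t$. For $d \geq 0$, let $\mathcal D_d \subset \cF(K \oplus K)$ be the closed linear span of the elementary tensors whose letters in positions $> d$ lie in $K$. It is a right $N$-submodule and $\bigcup_d \mathcal D_d$ is dense. The projection onto $K_t$ has norm $\cos t$ on $K$. So for $k \geq d$, the projection onto $K_t^{\otimes k} \otimes \cF(K \oplus K)$ has norm at most $(\cos t)^{k - d}$ on $\mathcal D_d$. Now $q_k$ is an increasing limit of finite sums of range projections of products of $k$ creation operators. Applying the last assertion of Lemma \ref{lem-dilation} to these finite sums, we obtain
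$$\forall \zeta \in \mathcal D_d, \quad \|q_k \iota \zeta\| \leq (\cos t)^{k - d} \|\zeta\|.$$
Hence the range of $\iota$ lies in $\bigoplus_{k \geq 0} (q_k - q_{k + 1}) \cK = \cF(K_t) \otimes \mathcal W$, where $q_0 = 1$ and $\mathcal W = (1 - q_1) \cK$.

Identify $\cF(K_t)$ with $\rL^2(N)$ through $\theta_t$. The subspace $\mathcal W$ reduces $\widehat u_g$, and $\widehat u_g$ acts on $\rL^2(N) \otimes \mathcal W$ as $\beta_g \otimes \widehat u_g$. We have $\iota \theta_t(x) = (x \otimes 1) \iota$ for $x = W(\eta)$ with $\eta \in K$, and so for every $x \in N$ by normality of both sides. Therefore
$$\iota \, J Z_g J = (w_g \beta_g \otimes \widehat u_g) \, \iota,$$
and $Z_g \to 0$ weakly.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}

\begin{proof}[Proof of Theorem \ref{thm-A}]
If the second assertion of Lemma \ref{lem-dichotomy} holds, we get item $(\rm i)$, and Theorem \ref{thm-conjugacy} gives item $(\rm ii)$. When $\pi_1$ is singular, item $(\rm ii)$ and the surjectivity of $\Theta_0$ force $K^{\reg} = 0$, so that $\rho_1 \cong \rho_2$. By contradiction, assume that $w_g \beta_g \to 0$ weakly.

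Denote by $\rE_N : \widetilde N \to N$ the $\widetilde \psi$-preserving conditional expectation. Put $\widetilde \varphi = \varphi \circ \rE_N$ and $\widetilde \alpha_g = \Ad(w_g) \circ \widetilde \beta_g$. Then $\widetilde \alpha_g$ extends $\alpha_g$ and preserves $\widetilde \varphi$. Since $U_1$ is not weakly mixing, its almost periodic part is infinite dimensional and $N_\varphi$ is a nonamenable ${\rm II_1}$ factor. By (F2), $N_\psi$ is nonamenable as well. By (F1), $N_\psi$ and $\widetilde N_{\widetilde \psi}$ are ${\rm II_1}$ factors. Multiplying the partial isometry given by (F2) by partial isometries in $N_\psi$, we find $c > 0$ and $v_1, \dots, v_n \in N$ such that
\begin{equation}\label{eq-column}
\sum_i v_i^* v_i = 1 \quad \text{and} \quad v_i \psi^{1/2} = c \, \varphi^{1/2} v_i.
\end{equation}
The same holds with $\varphi$ and $\psi$ exchanged. The next two claims are trivial when $N$ is tracial.

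\begin{claim}\label{claim-embedding}
Put $L = H \oplus (K \otimes \M_n(\C))$, where $\M_n(\C)$ has the Hilbert--Schmidt inner product, the adjoint as conjugation and the trivial representation of $\R$. Let $(P, \phi)$ be the associated free Araki--Woods factor. Then the inclusion $N \subset P$ extends to a state preserving embedding $(\widetilde N, \widetilde \varphi) \subset (P, \phi)$ whose range is globally invariant under $\sigma^\phi$.
\end{claim}

Indeed, for $\eta \in K$, put $\ell_0(\eta) = c \sum_{i, j} v_i^* \ell(\eta \otimes e_{ij}) v_j$ on $\cF(L)$. By \eqref{eq-column}, we have $c^2 \sum_i \varphi(v_i x v_i^*) = \psi(x)$ for every $x \in N$. Then \eqref{eq-toeplitz} gives
$$\ell_0(\eta')^* x \ell_0(\eta) = \psi(x) \langle \eta, \eta' \rangle 1 \quad \text{and} \quad \ell_0(\eta)^* \rL^2(N) = 0.$$
These are the relations satisfied by $\ell(0 \oplus \eta)$ on $\rL^2(\widetilde N)$, and they determine all $N$-valued moments. So the map
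$$W(0 \oplus \eta) \mapsto \ell_0(\eta) + \ell_0(S\eta)^* = c \sum_{i, j} v_i^* W(\eta \otimes e_{ij}) v_j$$
extends to an embedding $\widetilde N \to P$ that is the identity on $N$ and intertwines the conditional expectations onto $N$. By \eqref{eq-column}, we have $\sigma_t^{\psi \circ \rE_N}(v_i^* x v_j) = v_i^* \sigma_t^\phi(x) v_j$ for every $x \in P$. Thus the range is globally invariant under $\sigma^{\psi \circ \rE_N}$. It is also invariant under $\sigma^\phi$, since the Connes cocycle between the two states lies in $N$.

\begin{claim}\label{claim-unitary}
There exist $y_t \in \cU(\widetilde N)$ such that $y_t \to 1$ strongly as $t \to 0$ and $\vartheta_t = \Ad(y_t) \circ \theta_t$ preserves $\widetilde \varphi$.
\end{claim}

Indeed, take $c' > 0$ and an isometric column $v' \in \M_{n', 1}(N)$ whose entries satisfy $v_i' \varphi^{1/2} = c' \psi^{1/2} v_i'$. The projections $p = v' v'^*$ and $\theta_t(p)$ have the same trace in the ${\rm II_1}$ factor $\M_{n'}(\widetilde N_{\widetilde \psi})$ and $\theta_t(p) \to p$. Choose unitaries $x_t \to 1$ in this factor such that $x_t \theta_t(p) x_t^* = p$. Then $y_t = v'^* x_t \theta_t(v')$ is a unitary, $y_t \to 1$ and $y_t \theta_t(\widetilde \varphi^{1/2}) = \widetilde \varphi^{1/2} y_t$. This proves the claim.

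\smallskip
We now choose the data of Section \ref{section-decoupling}, with $Q = \widetilde N$. If the modular operator has an eigenvalue $\lambda$ on $H^{\sing}$, let $E \subset H^{\sing}$ be the corresponding eigenspace. Otherwise, put $E = H^{\sing}$. In both cases, $E$ is $\pi_1$-invariant and infinite dimensional. This fixes the constant $C$ of Theorem \ref{thm-decoupling}. Choose $R$ and then $m$ such that
$$C (R/m)^{1/4} + 8 R^{-1/2} \leq \tfrac14.$$
Choose $\xi : \C^m \to E$ such that $\xi^* \xi = \frac1m 1$, with real columns if $\lambda = 1$. Since $\vartheta_t \to 1$ strongly on $\rL^2(\widetilde N)$, we may fix $0 < t < \pi/2$ such that $|\langle \xi, \vartheta_t \xi \rangle| \geq \frac12$. Put $\vartheta = \vartheta_t$, $y = y_t$ and
$$\xi_g = \pi_1(g) \xi, \qquad z_g = w_g \widetilde \beta_g(y) \theta_t(w_g)^* y^*.$$
Since $\theta_t$ commutes with $\widetilde \beta$, we have $\widetilde \alpha_g \circ \vartheta = \Ad(z_g) \circ \vartheta \circ \widetilde \alpha_g$. It follows that $z_g \in \widetilde N_{\widetilde \varphi} \subset P_\phi$ and that
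\begin{equation}\label{eq-constant}
\forall g \in G, \quad \langle z_g^* \xi_g z_g, \vartheta \xi_g \rangle = \langle \widetilde \alpha_g \xi, \widetilde \alpha_g \vartheta \xi \rangle = \langle \xi, \vartheta \xi \rangle.
\end{equation}

Let $Z$ be the mixing representation of Lemma \ref{lem-mixing} and put $\zeta = \widetilde \varphi^{1/2} y$. Since $\widetilde \alpha_g$ preserves $\widetilde \varphi$, we have $Z_g \zeta = \widetilde \varphi^{1/2} z_g y$, so that $\langle Z_g \zeta, Z_h \zeta \rangle = \widetilde \varphi(z_g z_h^*)$. We may therefore take for $(b_g)_g$ the orbit of the unit vector $b = \zeta \otimes \overline \zeta$ in the mixing representation $Z \otimes \overline Z$. For a F\o lner set $F$, we then have $\Xi = \xi_F$ and $\Xi^b = (\xi \otimes b)_F$. Lemma \ref{lem-expansion} with $a = \xi$, $\sigma = \xi \xi^*$ and $r = 0$ shows that $\lim_F \sum_k \varepsilon_k = 0$. Theorem \ref{thm-decoupling} and \eqref{eq-constant} now give $|\langle \xi, \vartheta \xi \rangle| \leq \frac14$, which is a contradiction.
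\end{proof}

\begin{proof}[Proof of the Application]
An automorphism of $N$ centralizes $\sigma^\pi(G)$ in $\Out(N)$ exactly when it is an outer conjugacy from $\sigma^\pi$ to itself. By Theorem \ref{thm-A}, its class is then represented by the second quantization of an orthogonal transformation commuting with $\rho$. This transformation is unique by (F3).
\end{proof}

\begin{rem}\label{rem-free}
Let $\pi_0 : \langle a \rangle \cong \Z \curvearrowright K_\R$ be any nonzero singular mixing representation and let $\pi$ be the induced representation of $\F_2 = \langle a, b \rangle$, with $U$ trivial. Then $\pi$ is singular and mixing, and
$$\Gamma(1, \pi)\dpr = \Gamma(1, \pi_0)\dpr \ast \rL(\langle b \rangle).$$
Take a nonscalar unitary $x \in \Gamma(K_\R, 1)\dpr$. The automorphism that fixes $\Gamma(1, \pi_0)\dpr$ and sends $u_b$ to $x u_b$ restricts to an outer conjugacy $\Theta$ of $\sigma^\pi$ that commutes with $\sigma^\pi_a$ but not with $\sigma^\pi_b$. Since $\sigma^\pi_a$ is mixing, $\Ad(v) \circ \Theta$ commutes with $\sigma^\pi_a$ only for scalar $v$. So amenability cannot be dropped from Theorem \ref{thm-A}.
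\end{rem}

\section{Classification}\label{section-classification}

\subsection{Absorption of the regular part}

Let $\rho = (U, \pi)$ be any mixing pair on $H_\R$ with $U$ almost periodic. Put $\Lambda = \Lambda(\rho)$ and consider the locally compact group
$$\cG = (\widehat \Lambda \times G)/\ker(\rho).$$
It contains $\widehat \Lambda$ as a compact open central subgroup, and $G_0 = \cG/\widehat \Lambda$ is a quotient of $G$ by a finite normal subgroup. Put $L = \rL^2(\cG) \otimes \ell^2(\N)$, with its natural conjugation and the regular representation of $\cG$. Since $H^{\reg}$ is contained in a multiple of $\rL^2(\widehat \Lambda \times G)$ and is fixed by $\ker(\rho)$, it embeds in $L$. Hence $H^{\reg} \oplus L \cong L$.

\begin{thm}\label{thm-absorption}
Assume that $H^{\reg} \neq 0$. Then the free Bogoljubov actions associated with $H$ and with $H^{\sing} \oplus L$ are conjugate by a state preserving isomorphism.
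\end{thm}

\begin{proof}
Since $\rL(G)$ is diffuse, $\rho^{\reg}$ has no irreducible subrepresentation. So within $\ker(A - \lambda) + \ker(A - \lambda^{-1})$, for a suitable $\lambda$, we may find a strictly decreasing sequence of nonzero real subrepresentations of $H^{\reg}$ with trivial intersection. On their orthogonal complements in $H$, from the second one on, $A$ has the same eigenvalues as on $H$. The kernels of $\cG$ on these complements are finite by mixing, and they decrease to the trivial group. We can therefore write $H = H_0 \oplus H_1$, as orthogonal representations, where $0 \neq H_1 \subset H^{\reg}$ and $\cG$ acts faithfully on $H_0$.

Let $(P, \varphi)$ be the free Araki--Woods factor of $H_0$, with its action $\sigma$ of $\cG$. We use the notation of Subsection \ref{subsection-bimodules} and we regard $\cE(H_1) \subset \cE(L)$. Denote by $\mathcal C$ the von Neumann algebra of all $\cG$-equivariant bimodular operators on $\cE(L)$.

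\begin{claim}\label{claim-factor}
$\mathcal C$ is a factor, of type ${\rm III}$ if $\Lambda \neq \{1\}$ and of type ${\rm II_\infty}$ if $\Lambda = \{1\}$.
\end{claim}

Indeed, let $P^{\op}$ act by right multiplication on the first copy of $\rL^2(P)$ and let $P$ act by left multiplication on the second one. Then $\mathcal C = (P^{\op} \ovt P \ovt \B(L))^{\cG}$. For $s \in \Lambda$, denote by $e_s \in \mathcal C$ the projection corresponding to the $s$-isotypical component of $\widehat \Lambda \curvearrowright L$. Since $P_\varphi$ is a factor, the left supports of the eigenoperators of $P$ with a given eigenvalue have supremum $1$. These eigenoperators yield elements of $e_s \mathcal C e_1$, so that $e_1$ has central support $1$. We have
$$e_1 \mathcal C e_1 \cong (D \rtimes G_0) \ovt \B(\ell^2(\N)), \quad \text{where} \quad D = (P^{\op} \ovt P)^{\widehat \Lambda}.$$
The algebra $D$ is spanned by the elements $(x^*)^{\op} \otimes y$, where $x, y \in P$ are eigenoperators with the same eigenvalue.

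If $g \in \cG$ acts trivially on $D$, then $\sigma_g$ is a scalar on each eigenspace of $P$. These scalars form a character of $\Lambda$ and so $g \in \widehat \Lambda$ by faithfulness. Thus $G_0 \curvearrowright D$ is faithful. It preserves $\omega = (\varphi^{\op} \otimes \varphi)|_D$ and is mixing. By mixing, the center of $D \rtimes G_0$ lies in $\rL(G_0)$, and by faithfulness it is trivial. So $\mathcal C$ is a factor.

If $\Lambda = \{1\}$, then $D \rtimes G_0$ is of type ${\rm II_1}$. In general, when $x$ and $y$ have eigenvalue $s$, the element $(x^*)^{\op} \otimes y$ has eigenvalue $s^2$ for $\sigma^\omega$. So $D_\omega = P_\varphi^{\op} \ovt P_\varphi$ is a factor. If $\Lambda \neq \{1\}$, then $\omega$ is not a trace and $D$ is a type ${\rm III}$ factor by \cite[Corollaire 3.2.7]{Co72}. Since $D \subset D \rtimes G_0$ is with expectation, $\mathcal C$ is of type ${\rm III}$. This proves the claim.

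\smallskip
Split $H_1 = H_2 \oplus H_3$ into two nonzero real subrepresentations. Since $\mathcal C$ is a factor, it contains a nonzero operator $T : \cE(H_2) \to \cE(H_3)$. Replacing $T$ by the polar part of $T + \cJ T \cJ$ or of ${\rm i}(T - \cJ T \cJ)$, we may assume that $T$ is a partial isometry commuting with $\cJ$. Then $\cK = \{\zeta + {\rm i} T\zeta \mid \zeta = T^*T\zeta\}$ is a nonzero equivariant subbimodule of $\cE(H_1)$ that is orthogonal to $\cJ \cK$. Note that an isomorphism of equivariant bimodules $\cK \cong \cK'$ induces an isomorphism $\cK \oplus \cJ\cK \cong \cK' \oplus \overline{\cK'}$ that respects the conjugations. If $\cK'$ has a conjugation of its own, the right hand side is isomorphic to $\cK' \oplus \cK'$ with the diagonal conjugation.

Firstly, assume that $\Lambda \neq \{1\}$. By Claim \ref{claim-factor}, we have $\cK \cong \cK \oplus \cE(L)$. Hence $\cE(H_1) \cong \cE(H_1 \oplus L \oplus L)$ as equivariant bimodules with conjugation. By (F4), the actions associated with $H$ and with $H \oplus L \oplus L \cong H^{\sing} \oplus L$ are conjugate by a state preserving isomorphism.

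Secondly, assume that $\Lambda = \{1\}$, so that $\cG = G_0$. For a nonzero projection $p \in P$, put
$$\cE_p = \bigoplus_{g \in G_0} \rL^2(P) \sigma_g(p) \otimes \delta_g \otimes \sigma_g(p) \rL^2(P) \subset \cE(\ell^2(G_0)).$$
This equivariant subbimodule is $\cJ$-invariant and corresponds to a projection of trace $\varphi(p)^2$ in $D \rtimes G_0$. For $p$ small enough, $\cE_p$ embeds in $\cK$. Then $\cE(H_1) \cong \mathcal R \oplus \cE_p^{\oplus 2}$ as equivariant bimodules with conjugation, for some $\mathcal R$. Put $B = \C p \oplus \C(1 - p)$. By (F5), for $k \in \{2, \infty\}$, the algebra $\Gamma(P, \cE_p^{\oplus k})\dpr$ is the amalgamated free product over $P$ of the algebras
$$P \ast_{\sigma_g(B)} \bigl( \rL(\F_k) \sigma_g(p) \oplus \C \sigma_g(1 - p) \bigr), \qquad g \in G_0.$$
The group $G_0$ acts by $\sigma$ on $P$ and permutes the copies of $\rL(\F_k)$. By \cite{OA26}, there is an isomorphism $\rL(\F_2) \cong \rL(\F_\infty)$. Applying it to every copy, we get an equivariant isomorphism $\Gamma(P, \cE_p^{\oplus 2})\dpr \cong \Gamma(P, \cE_p^{\oplus \infty})\dpr$ that is trace preserving and is the identity on $P$. By Claim \ref{claim-factor}, we have $\cE_p^{\oplus \infty} \cong \cE_p \oplus \cE(L)$. Doubling as above gives $\cE_p^{\oplus \infty} \cong \cE_p^{\oplus 2} \oplus \cE(L \oplus L)$ with conjugations. Altogether, we obtain equivariant trace preserving isomorphisms
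$$\Gamma(P, \cE(H_1))\dpr \cong \Gamma(P, \mathcal R \oplus \cE_p^{\oplus \infty})\dpr \cong \Gamma(P, \cE(H_1 \oplus L \oplus L))\dpr.$$
The first and last algebras are those of $H$ and of $H^{\sing} \oplus L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}

\begin{proof}[Proof of Theorem \ref{thm-B}]
$(\rm ii) \Rightarrow (\rm i)$ is obvious.

$(\rm iii) \Rightarrow (\rm ii)$. If both regular parts vanish, then $\rho_1 \cong \rho_2$. Otherwise, the group $\cG$ and the representation $L$ are the same for both pairs, and Theorem \ref{thm-absorption} applies.

$(\rm i) \Rightarrow (\rm iii)$. Denote by $N_1$ and $N_2$ the two factors. If one of the singular parts is nonzero, Theorem \ref{thm-A} gives $\rho_1^{\sing} \cong \rho_2^{\sing}$ and an isomorphism $N_1 \to N_2$ matching the subalgebras generated by the singular parts. So one regular part vanishes if and only if the other does. If both singular parts vanish, both regular parts are nonzero.

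By (F1), we have $\Lambda(\rho_1) = \Lambda(\rho_2)$. Denote this group by $\Lambda$. Since $N_i$ is full, $\Out(N_i)$ is Hausdorff, and $\widehat \Lambda \to \Out(N_i)$ is the unique continuous extension of the modular homomorphism. The latter does not depend on the state \cite{Co72}. So an outer conjugacy intertwines the two homomorphisms $\widehat \Lambda \times G \to \Out(N_i)$. By (F3), their kernels are $\ker(\rho_1)$ and $\ker(\rho_2)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Put $N_i = \Gamma(H_{i, \R}, U_i)\dpr$. By (F3), the action $\sigma^{\pi_i}$ is outer. So the normalizer of $N_i$ in $N_i \rtimes G_i$ consists of the unitaries $v u_g$ with $v \in \cU(N_i)$ and $g \in G_i$. An isomorphism of the inclusions therefore induces an isomorphism $\delta : G_1 \to G_2$ and an outer conjugacy between $\sigma^{\pi_1}$ and $\sigma^{\pi_2 \circ \delta}$. Conversely, a conjugacy between these actions extends to the crossed products. Both implications now follow from Theorem \ref{thm-B}.
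\end{proof}

\end{document}
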